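\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage[DIV=10,oneside,BCOR=0mm]{typearea}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
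\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\diag}{diag}
\setlist{noitemsep}
\setlist[enumerate]{label=\textnormal{(\Alph*)}}

\begin{document}

\title[Sharp covering theorems for unit groups]{Sharp covering theorems for unit groups of continuous rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a non-discrete irreducible, continuous ring. We measure a unit $g$ by a length $\ell(g)\in[0,1]$, which for small values is its rank distance from the centre. We prove that conjugacy classes whose lengths add up to more than $2$ have product $\GL(R)$. For a single non-central class, $n$ factors suffice whenever $n>1/\ell(g)+2$, while $1/\ell(g)$ factors are necessary. The constants in both sufficient conditions cannot be lowered in general. This is a sharp form of Schneider's theorem that $\PGL(R)$ is simple and has bounded normal generation. It follows that $\PGL(R)$ is the square of a conjugacy class, and that every element of $\GL(R)$ is a commutator, a product of four involutions, and a product of two values of any non-trivial word.
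\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The simplicity of $\PSL_n(q)$ has a quantitative form, found by Liebeck and Shalev~\cite{LS}: if an element has rank distance $r$ from the scalars, then $O(n/r)$ copies of its conjugacy class cover the group. Since only the ratio $r/n$ enters, one may let $n$ tend to infinity. Carderi and Thom~\cite{CT} did so by completing the union of the diagonally embedded groups $\SL_{2^n}(q)$ in the normalized rank metric. They proved that the completion is topologically simple modulo its centre, and they asked whether this quotient is simple and has bounded normal generation.

That completion is the unit group $\GL(R)$ of a non-discrete irreducible, continuous ring $R$ in the sense of von Neumann~\cite{vN}. The operators affiliated with a $\mathrm{II}_1$ factor form another such ring. The centre of $R$ is a field $K$, and $R$ has a unique rank function $\rk\colon R\to[0,1]$, whose metric $d(a,b)\defeq\rk(a-b)$ is complete. Schneider~\cite[Theorem~1.2, Corollary~1.5]{Sch} answered both questions for all these rings: $\PGL(R)\defeq\GL(R)/K^\times$ is simple, and each non-trivial class, together with its inverse, covers it in finitely many steps. His proof passes through Bergman's property and does not estimate the number of steps. The best estimate known to us is an approximate one: the product of the conjugacy classes $\Cl(g_1),\dots,\Cl(g_n)$ is \emph{dense} if $\sum_i d(g_i,K)>12$~\cite[Theorem~A]{Sch25}.

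\begin{problem}
How many conjugacy classes are needed to cover $\GL(R)$ exactly?
\end{problem}

Our answer is stated in terms of the \emph{length}
\[
\ell(g)\defeq 1-\sup\left\{\frac{1-\rk p(g)}{\deg p}\;\middle|\;p\in K[t]\setminus K\right\}\qquad(g\in\GL(R)).
\]
For a matrix, this is the normalized codimension of the largest eigenspace over an algebraic closure. One has $\frac12 d(g,K)\le\ell(g)\le d(g,K)$, and $\ell(g)=d(g,K)$ if $\ell(g)<\frac12$.

\begin{thm}\label{thm:product}
Let $R$ be a non-discrete irreducible, continuous ring, and let $g_1,\dots,g_n\in\GL(R)$ satisfy $\ell(g_1)+\dots+\ell(g_n)>2$. Then there are $g_i'\in\Cl(g_i)$ with $g_1'\cdots g_n'=1$. They can be chosen without a common non-zero fixed vector in $R$.
\end{thm}

\begin{cor}\label{cor:product}
Let $R$ be as above and $g_1,\dots,g_n\in\GL(R)$. Then $\Cl(g_1)\cdots\Cl(g_n)$ contains every $h$ with $\ell(h)+\sum_i\ell(g_i)>2$. In particular, it equals $\GL(R)$ if $\sum_i\ell(g_i)>2$.
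\end{cor}

Thus the closure in~\cite[Theorem~A]{Sch25} can be dropped, and its $12$ can be replaced by $4$. The threshold $2$ is optimal for every $R$ (Remark~\ref{rem:sharp}). For powers of one class we can do better.

\begin{thm}\label{thm:covering}
Let $R$ be a non-discrete irreducible, continuous ring and $g\in\GL(R)\setminus K$. Then
\[
\Cl(g)^n=\GL(R)\qquad\text{for every integer}\qquad n>\frac1{\ell(g)}+2 .
\]
Conversely, if $(\Cl(g)\cup\Cl(g^{-1}))^n$ maps onto $\PGL(R)$, then $n\ge1/\ell(g)$.
\end{thm}

The additive constant $2$ cannot be lowered if $K^\times$ has an element of infinite order (Remark~\ref{rem:sharp}). For an individual class the theorem leaves at most four candidates for the covering number, and we do not decide between them.

These results also yield analogues of Ore's conjecture~\cite{LOST}, of Thompson's conjecture, of the four involutions theorem~\cite{GHR}, and of the Waring theorem of~\cite{LST}.

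\begin{thm}\label{thm:width}
Let $R$ be a non-discrete irreducible, continuous ring.
\begin{enumerate}
\item $\PGL(R)$ is the square of a conjugacy class.
\item Every element of $\GL(R)$ is a commutator.
\item Every element of $\GL(R)$ is a product of four involutions. Three do not suffice if $\lambda^4\ne1$ for some $\lambda\in K^\times$.
\item $\GL(R)=w(\GL(R))^2$ for every non-trivial element $w$ of a free group.
\end{enumerate}
\end{thm}

The previous bounds in (B) and (C) were $7$ and $16$, due to Bernard and Schneider~\cite[Corollary~1.2]{BS}. In (D) they were $64$ in general~\cite[Theorem~1.6]{Sch} and $14$ for algebraically closed $K$~\cite{BS}. The additive counterpart of (B) is a recent theorem of Thom and Wang~\cite{TW}.

Theorem~\ref{thm:product} is a continuous-dimensional statement of Deligne--Simpson type. For complex matrices, the same inequality plays a central role in the work of Simpson and Kostov~\cite{Kostov}; see~\cite{CBH} for the full solution and~\cite{LL} for an approach by spectral curves. Those results do not apply here, because a unit of $R$ need not be a direct sum of matrices over $K$, and there is no determinant. We construct a matrix $x_1A_1+x_2A_2+x_3A_3$ with prescribed restrictions to the three lines $x_i=0$. Its shape is borrowed from the block Kronecker linearizations of~\cite{DLPV}, with Hilbert--Burch matrices as diagonal blocks. The only width result that we import is the bound of $16$ involutions from~\cite{BS}.

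Section~\ref{sec:prelim} develops the linear algebra we need, and Section~\ref{sec:interpolation} treats an interpolation problem for ternary forms. Section~\ref{sec:criterion} gives a criterion for three classes to have $1$ in their product. Section~\ref{sec:product} verifies it and proves Theorem~\ref{thm:product}. Theorems~\ref{thm:covering} and~\ref{thm:width} are proved in Sections~\ref{sec:covering} and~\ref{sec:words}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $R$ is a non-discrete irreducible, continuous ring with centre $K$. A \emph{space} is a finitely generated projective right $R$-module, and a \emph{subspace} is a finitely generated submodule. We use the following standard facts~\cite{vN,Goodearl,Halperin}; see also~\cite[Section~2]{Sch}.
\begin{itemize}
\item[---] Kernels, images and cokernels of maps between spaces are spaces, and subspaces have complements.
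\item[---] The rank induces an additive dimension with $\dim R=1$. A space $V$ has subspaces of every dimension in $[0,\dim V]$, and spaces of equal dimension are isomorphic. A chain of subspaces has a supremum, whose dimension is the supremum of the dimensions.
\item[---] For a space $X\ne0$, the ring $S=\End(X)$ and its opposite are again non-discrete irreducible, continuous rings with centre $K$. Spaces over $R$ and over $S$ correspond under $\Hom(X,-)$, which divides dimensions by $\dim X$.
\end{itemize}
In particular, $R$ is an $n\times n$ matrix ring for every $n$, and every tower of full matrix algebras over $K$ embeds unitally in $R$, preserving normalized ranks.

A \emph{module} is a pair $T=(V,g)$ of a space and an automorphism. We let a variable $t$ act as $g$, and we put
\[
\mu(T)=\mu(g)\defeq\sup\{\dim\ker p(g)/\deg p\mid p\in K[t]\setminus K\}.
\]
For $g\in\GL(R)$ acting on $R$, this means $\ell(g)=1-\mu(g)$. We call $T$ \emph{transcendental} if $\mu(T)=0$, that is, if $p(g)$ is invertible for all $p\ne0$.

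\begin{remark}\label{rem:mu}
\begin{enumerate}
\item The function $\mu$ is subadditive on direct sums. It is invariant under conjugation, inversion and multiplication by $K^\times$.
\item $|\mu(g)-\mu(h)|\le\rk(g-h)$, because $\rk(p(g)-p(h))\le\deg p\cdot\rk(g-h)$.
\item If $V=\sum_{j<d}g^jB$ for a subspace $B$, then $\mu(g)\le\dim B$, because the cokernel of $p(g)$ is spanned by $\deg p$ translates of $B$.
\item The supremum may be taken over irreducible $p$. It is attained, since their kernels are independent. Non-linear $p$ contribute at most $\frac12\dim V$. This gives the comparison of $\ell(g)$ with $d(g,K)$ stated in the introduction.
\item Every space carries a transcendental automorphism. Indeed, $2^n$-cycles $c_n\in\Mat_{2^n}(K)$ can be chosen with $\rk(c_{n+1}-c_n)\le2^{-n}$, and their limit has $\mu=0$ by (B) and (C).
\end{enumerate}
\end{remark}

The next lemma adapts Amitsur's argument on locally dependent operators~\cite{Amitsur}.

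\begin{lem}\label{lem:amitsur}
If $a_1,\dots,a_d\colon V\to V'$ are linearly independent over $K$, then there are a space $X\ne0$ and $v\colon X\to V$ such that $(a_1v,\dots,a_dv)\colon X^d\to V'$ is injective.
\end{lem}

\begin{proof}
Call such a map $v$ \emph{$d$-free}. The case $d=1$ is clear. Suppose that a $(d-1)$-free map $v$ exists, but no $d$-free one. For each subspace $Y\subseteq X$ we have $a_dvY\subseteq\sum_{j<d}a_jvY$, since otherwise a restriction of $v$ would be $d$-free. Hence $a_dv=\sum_{j<d}a_jvs_j$, where the $s_j\in\End(X)$ preserve all subspaces. They commute with all idempotents, which generate the $2\times2$ matrix ring $\End(X)$, so $s_j\in K$. Thus $av=0$ for $a\defeq a_d-\sum s_ja_j\ne0$.

Shrinking $X$, assume $d^2\dim X<\rk a$. Let $C$ be a complement of $\sum_{j<d}a_jvX$. The subspace $V_0\defeq\bigcap_{j<d}a_j^{-1}C$ has codimension less than $\rk a$, so there is $w\colon X\to V_0$ with $aw\ne0$ and $\ker w\neq0$. Now $v+w$ is $(d-1)$-free, so it too is killed by some $a_d-\sum s_j'a_j$ with $s_j'\in K$. Restriction to $\ker w$ shows $s_j'=s_j$. Hence $aw=0$, a contradiction.
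\end{proof}

The following is close to an argument of von Neumann and Halperin~\cite{Halperin}; compare~\cite{BS}.

\begin{lem}\label{lem:krylov}
Let $g\in\End(V)$ and $d\ge1$. Let $W\subseteq V$ be a subspace with $W+p(g)V=V$ for all non-zero $p\in K[t]$ of degree less than $d$. Then there is $v\colon X\to V$ such that $(v,gv,\dots,g^{d-1}v)\colon X^d\to V/W$ is bijective.
\end{lem}

\begin{proof}
By continuity of dimension and Zorn's lemma, there is a maximal subspace $X\subseteq V$ for which this map is injective. Put $W'\defeq W+\sum_{j<d}g^jX$. If $W'\ne V$, then the maps $V\to V/W'$ induced by $1,g,\dots,g^{d-1}$ are linearly independent, and Lemma~\ref{lem:amitsur} lets us enlarge $X$.
\end{proof}

Write $[f]\defeq K[t]/(f)$. A module has \emph{finite type} if it is a finite direct sum of modules $[f]\otimes_KX$. By the Chinese remainder theorem it then has a \emph{normal form}
\begin{equation}\label{eq:normal}
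\bigoplus_{j=1}^r\,[f_j]\otimes X_j,\qquad f_j\text{ monic and non-constant},\quad f_{j+1}\mid f_j,\quad X_j\neq0,
\end{equation}
and $\mu=\sum_j\dim X_j$. A module is \emph{atomic} if its identity is a countable sum of orthogonal idempotents that commute with $g$ and have images of finite type. By cutting all the spaces $X$ in the same proportions, we can split an atomic module into finitely many atomic summands of any prescribed dimensions with the right sum.

\begin{lem}\label{lem:structure}
Every module is the direct sum of a transcendental and an atomic one. The automorphisms of finite type are dense in $\GL(V)$.
\end{lem}

\begin{proof}
Take a maximal orthogonal family of non-zero idempotents that commute with $g$ and have images of finite type. It is countable and its sum converges. Splitting this sum off, we may assume that $(V,g)$ has no non-zero summand of finite type.

Suppose $\ker p(g)\ne0$ with $p$ irreducible. The subspaces $N_j\defeq\ker p(g)\cap p(g)^jV$ have dimension $\rk p(g)^j-\rk p(g)^{j+1}$, which tends to $0$. So $N_{k-1}\ne N_k$ for some $k\geq1$. Lemma~\ref{lem:krylov} gives $v\colon X\to N_{k-1}$ inducing an isomorphism $[p]\otimes X\to N_{k-1}/N_k$. Write $v=p(g)^{k-1}u$. Then $u$ induces a map $[p^k]\otimes X\to V$. Its composite with $V\to V/p(g)^kV$ is injective on the kernel of $p$, hence injective. This composite splits, because $[p^k]\otimes X\cong\Hom_K([p^k],X)$ is coinduced from $X$. We obtain a summand of finite type, a contradiction.

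Density is clear for atomic modules. A transcendental $g$ is a block companion matrix of any size $d$, by Lemma~\ref{lem:krylov}. It is therefore within $\frac1d\dim V$ of a cyclic permutation of the blocks.
\end{proof}

\begin{lem}\label{lem:64}
Every element of $\GL(R)$ is a product of $64$ elements $1+n$ with $n^2=0$.
\end{lem}

\begin{proof}
Every unit is a product of $16$ involutions~\cite[Corollary~1.2(A)]{BS}. In characteristic $2$, an involution has the stated form. Otherwise it equals $1-2e$ for an idempotent $e$. The corner $eRe$ is a $2\times2$ matrix ring, in which $-1$ is the square of $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$.
\end{proof}

\section{Interpolation on a triangle}\label{sec:interpolation}

This section contains two lemmas on ternary forms. Let $S$ be a unital $K$-algebra, and put $\Lambda\defeq S[t,t^{-1}]$, $P\defeq S[x_1,x_2,x_3]$ and $K[x]\defeq K[x_1,x_2,x_3]$. All variables are central, and indices are read modulo $3$. A homogeneous element $u$ of degree $n$ in $P[x_{i+1}^{-1},x_{i+2}^{-1}]$ has a unique expansion
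\[
u=\sum_{k\ge0}x_i^k\,x_{i+2}^{n-k}\,u_{ik}(x_{i+1}/x_{i+2}),\qquad u_{ik}\in\Lambda .
\]
We call $u_{ik}$ its \emph{row} $(i,k)$. For $n\geq1$, polynomials $q_1,q_2,q_3$ of degree at most $n$ are the rows $(i,0)$ of a form in $P_n$ if and only if each $q_i(0)$ is the coefficient of $t^n$ in $q_{i+1}$. Multiplication by $x_1x_2x_3$ raises $k$ by one and multiplies the rows by $t$.

A polynomial in $S[t]$ is \emph{proper} if it is monic with invertible constant term. An additive subgroup $D\le\Lambda$ has \emph{order at most $\rho$} if, for some integer $0\leq e\le\rho$ and all $r\in\mathbb Z$, we have $D+\sum_{r\le j<r+e}St^j=\Lambda$. If $\Phi$ and $\Psi$ are proper, then division from both ends shows that $\Phi\Lambda\Psi$ has order at most $\deg\Phi+\deg\Psi$.

The first lemma peels off one line at a time, as in Hirschowitz's \emph{m\'ethode d'Horace}.

\begin{lem}\label{lem:rows}
Let $\nu_1,\nu_2,\nu_3>0$ have sum less than $1$. Let $D_{ik}\le\Lambda$ be additive subgroups such that each $D_{ik}\ne\Lambda$ has order at most $n+3-(k+1)/\nu_i$. Then the row map $P_n\to\bigoplus_{i,k}\Lambda/D_{ik}$ is onto.
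\end{lem}

\begin{proof}
List the pairs $(i,k)$ by increasing $(k+1)/\nu_i$. Consider one with $D_{ik}\neq\Lambda$, put $\theta\defeq(k+1)/\nu_i$, and let $s$ be the number of earlier pairs. Then $s+1\le(\nu_1+\nu_2+\nu_3)\theta<\theta$. The monomials of row $(i,k)$ that lie in no earlier row are $n-s+1$ consecutive ones, and every integer $e\le n+3-\theta$ satisfies $e\le n-s+1$. So we can give this row any residue without changing an earlier row.
\end{proof}

Let $D_0\subseteq D_1\subseteq\cdots$ be right ideals of $\Lambda$, almost all equal to $\Lambda$. We write $M^i(D_\bullet)$ for the quotient of $P[x_{i+1}^{-1},x_{i+2}^{-1}]$ by the graded right ideal of elements whose row $(i,k)$ lies in $D_k$ for all $k$. Each of its homogeneous components is $\bigoplus_k\Lambda/D_k$. The variable $x_i$ acts nilpotently on it, and the other two act bijectively.

The second lemma is a version of the Hilbert--Burch theorem.

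\begin{lem}\label{lem:resolution}
Let $S$ be a non-discrete irreducible, continuous ring with centre $K$. Let $M$ be a finite direct sum of $\mathbb Z$-graded right $P$-modules, on each of which some variable acts bijectively. Let $\pi\colon P\to M$ be a graded homomorphism that is bijective in degree $a-1\geq0$, and put $I\defeq\ker\pi$. Then $\pi$ is onto in all degrees $\ge a-1$, and there is an exact sequence
\[
0\longrightarrow P(-a-1)^a\xrightarrow{\ H\ }P(-a)^{a+1}\xrightarrow{\ h\ }I\longrightarrow0 .
\]
\end{lem}

\begin{proof}
Surjectivity follows from $M_{n+1}=\sum_jx_jM_n$. The Koszul complex of $M$ is exact, and $P/I$ agrees with $M$ in degrees $\ge a-1$. Hence $\Tor_{j+1}^{K[x]}(P/I,K)$ vanishes in degrees $>a+j$. As $I$ is zero below degree $a$, the module $\Tor_j^{K[x]}(I,K)$ is concentrated in degree $a+j$. It is zero for $j\geq2$, because $P/I\subseteq M$ has no socle over $K[x]$. So the minimal resolution of $I$ over $K[x]$ has generators $I_a$ and relations $\ker(I_a^3\to I_{a+1})$, and it is $S$-linear. All $M_n$ have dimension $\binom{a+1}2$ over $S$. Therefore $\dim I_a=a+1$ and $\dim I_{a+1}=2a+3$, and the relations have dimension $a$. Spaces of integer dimension are free.
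\end{proof}

\section{A criterion for three classes}\label{sec:criterion}

We now come to the main construction. Let $S$ be a non-discrete irreducible, continuous ring with centre $K$. We regard modules over $S$ as right $\Lambda$-modules. If $\chi$ is proper, then $\Lambda/\chi\Lambda$ is a module of dimension $\deg\chi$. Fix positive integers $a,c$ and put $N\defeq2a+1$.

\begin{definition}\label{def:presentation}
Let $0<\nu<1$. A \emph{$\nu$-presentation} of a module $T$ of dimension $N$ consists of non-zero-divisors $\phi_1,\dots,\phi_m$ and $\psi_1,\dots,\psi_{m'}$ of $\Lambda$, where $m,m'\ge c$, and a proper polynomial $\chi$, subject to the following conditions.
\begin{enumerate}[label=\textnormal{(P\arabic*)}]
\item $T\cong\Lambda/\chi\Lambda\oplus\bigoplus_k\Lambda/\phi_k\Lambda\oplus\bigoplus_k\Lambda/\psi_k\Lambda$.
\item $\Phi\defeq\phi_m\cdots\phi_1$ and $\Psi\defeq\psi_1\cdots\psi_{m'}$ are proper, and $\deg(\Phi\chi\Psi)=N$.
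\item For $k>c$, both $\phi_k$ and $\psi_k$ are proper elements of $K[t]$.
\item For $0\le k\le m$, the right ideal $L_k\defeq\phi_m\cdots\phi_{k+1}\Lambda$ contains a proper polynomial of degree at most $a-1-k/\nu$.
\item For $0\le k\le m'$, the left ideal $L_k'\defeq\Lambda\psi_{k+1}\cdots\psi_{m'}$ contains a proper polynomial of degree at most $a+2-(k+1)/\nu$.
\end{enumerate}
For larger $k$, we put $L_k\defeq\Lambda$ and $L_k'\defeq\Lambda$.
\end{definition}

\begin{prop}\label{prop:criterion}
Let $\nu_1,\nu_2,\nu_3>0$ have sum $\nu<1$. Put $\epsilon\defeq\frac18(1-\nu)\min_i\nu_i$ and $c\defeq\lfloor\epsilon a\rfloor$, where $a$ is sufficiently large in terms of the $\nu_i$. Let $g_1,g_2,g_3\in\GL_N(S)$. Suppose that each $(S^N,-g_i)$ has a $\nu_i$-presentation, with data indexed by $i$, such that
\begin{enumerate}
\item $\deg\Phi_i<a-1$ for some $i$, or $1-(\Phi_3\Phi_2\Phi_1)(0)\in\GL(S)$;
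\item $(\Phi_3\chi_3\Phi_2\chi_2\Phi_1\chi_1\Psi_1\Psi_2\Psi_3)(0)=1$.
\end{enumerate}
Then there are conjugates $g_i'$ of the $g_i$ with $g_3'g_2'g_1'=1$ and no common non-zero fixed vector.
\end{prop}

\begin{proof}
\emph{Step 1: auxiliary points.} For $k\ge c$, the ideals $L_{ik}$ and $L_{ik}'$ are generated by proper polynomials $f_{ik},f_{ik}'\in K[t]$. Let $\Sigma$ and $\Sigma'$ be the sums of their degrees over all $i$ and all $k\geq c$. Let $U\subseteq K[x]_{a-1}$ consist of the forms whose row $(i,k)$ is divisible by $f_{ik}$ for all $i$ and $k\ge c$. Define $U'$ in the same way from the $f_{ik}'$. These conditions are independent by Lemma~\ref{lem:rows}, applied to $x_1x_2x_3K[x]_{a-4}$ for $U$ and to $K[x]_{a-1}$ for $U'$. Thus
\[
\dim_KU=\tbinom{a+1}2-\Sigma,\qquad\dim_KU'=\tbinom{a+1}2-\Sigma'.
\]
For $n\ge2c$, put $f_{in}''\defeq f_{ik}f_{i,n-k}'$ with $k=\min\{n-c,m_i\}$. Then $f''_{i,n+1}\mid f''_{in}$, and either $f_{in}''=1$ or $\deg f_{in}''\le N-(n+1)/\nu_i$. Since $m_i\le\nu_ia$ and $\deg f_{ic}'\le a$, the degrees of all the $f_{in}''$ add up to at most $\Sigma+\Sigma'+\nu a^2$.

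Put $\theta\defeq2c/\min_i\nu_i\le(1-\nu)a/4$ and $c_i\defeq\lceil\nu_i\theta\rceil\ge2c$. Let $U''\subseteq K[x]_{N-3}$ consist of the forms whose row $(i,n)$ vanishes for $n<c_i$ and is divisible by $f_{in}''$ for $n\ge c_i$. Counting conditions, we find for large $a$ that
\begin{equation}\label{eq:count}
\dim_KU''-\dim_KU-\dim_KU'\ \ge\ (1-\nu)a^2-(\theta+4)N\ \ge\ 2 .
\end{equation}

Let $B\defeq K[\omega]/(\omega^2+\omega+1)$ and $p\defeq(1,\omega,\omega^2)\in(B^\times)^3$. We claim that evaluation at $p$ maps $U''$ onto $B$. Indeed, $U''=x_1^{c_1}x_2^{c_2}x_3^{c_3}J_r$, where $r=N-3-\sum_ic_i$ and $J$ is the kernel of
\[
K[x]\longrightarrow M''\defeq\bigoplus\nolimits_iM^i\bigl((f''_{i,c_i+k})_{k\geq0}\bigr),
\]
formed with coefficients in $K$. For large $a$ we have $N-\theta\le r+1$, so this map is onto in degrees $r-1$ and $r-2$ by Lemma~\ref{lem:rows}. The forms $l=x_1+x_2+x_3$ and $q=x_1^2+x_1x_2+x_2^2$ vanish at $p$ and have no common projective zero on any line $x_i=0$. Hence $M''=lM''+qM''$. Every form of degree $r$ can therefore be moved into $J_r$ by adding multiples of $l$ and $q$, which proves the claim.

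Let $U_0''$ be the kernel of this evaluation. By~\eqref{eq:count}, there are a finite Galois extension $F/K$ and finite sets $Z,Z'\subseteq(F^\times)^3$ such that
\begin{itemize}
\item[---] the evaluations $U\otimes F\to F^Z$ and $U'\otimes F\to F^{Z'}$ are bijective;
\item[---] for each $\sigma\in\operatorname{Gal}(F/K)$, the evaluation $U_0''\otimes F\to F^{\sigma Z}\oplus F^{Z'}$ is onto.
\end{itemize}
To see this, work over $K$ if $K$ is infinite, and over its algebraic closure otherwise. Choose first $Z$ and then $Z'$ in general position; each choice is subject to finitely many non-empty Zariski-open conditions. The second property forces $Z$, $Z'$ and $p$ to lie over pairwise disjoint sets of closed points of $\mathbb P^2_K$.

Embed $F$ in $S$ over $K$. For $u=\sum_\alpha s_\alpha x^\alpha\in P$, put $u(z)\defeq\sum z^\alpha s_\alpha$ if $z\in Z$, and $u(z)\defeq\sum s_\alpha z^\alpha$ if $z\in Z'$. Then $U\otimes S\to S^Z$ and $U'\otimes S\to S^{Z'}$ are bijective. Since $S$ is a module over $F\otimes_KF\cong\prod_\sigma F$, we also see that
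\begin{equation}\label{eq:onto}
U''\otimes S\longrightarrow S^Z\oplus S^{Z'}\oplus(S\otimes B)\quad\text{is onto.}
\end{equation}

\emph{Step 2: two ideals with linear resolutions.} Put $M^i\defeq M^i(L_{i\bullet})$ for $i=1,2,3$. By (P1), their homogeneous components are spaces. We show that $P_{a-1}\to\bigoplus_iM^i_{a-1}$ is onto. The rows with $k\ge1$ can be adjusted by elements of $x_1x_2x_3P_{a-4}$, by (P4) and Lemma~\ref{lem:rows}. For $k=0$, choose proper right multiples $\tilde\Phi_i$ of $\Phi_i$ of degree exactly $a-1$ such that $1-(\tilde\Phi_3\tilde\Phi_2\tilde\Phi_1)(0)$ is a unit. This is possible by (A), since $S$ contains a root $w_0$ of $t^2-t+1$, and $w_0(1-w_0)=1$. Represent given residues modulo $L_{i0}$ by polynomials $r_i$ of degree less than $a-1$. The cyclic system $s_{i+1}=r_i(0)+\tilde\Phi_i(0)s_i$ has a solution in $S$, and the polynomials $r_i+\tilde\Phi_is_i$ are then the rows $(i,0)$ of a form.

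The kernel $W_0$ of this surjection lies in $U\otimes S$, so it embeds in $S^Z$. Write $Z=\{z_1,z_2,\dots\}$, and let $W_j$ consist of the elements of $W_0$ that vanish at $z_1,\dots,z_j$. The subspace $W_{j-1}(z_j)\subseteq S$ has a complement $C_j$ invariant under left multiplication by $F$: apply Lemma~\ref{lem:krylov} to a primitive element of $F$, with $d=[F:K]$. The map $W_0\to\bigoplus_jS/C_j$ is triangular with respect to the filtration $(W_j)$, and thus bijective.

Let $M^0$ be the graded right $P$-module that has $\bigoplus_jS/C_j$ in every degree, the variables acting on $S/C_j$ as the coordinates of $z_j$. Then $P\to M\defeq M^0\oplus M^1\oplus M^2\oplus M^3$ is bijective in degree $a-1$. Let $I$ be its kernel. Lemma~\ref{lem:resolution} gives a row $h$ of generators of $I$ and an $(a+1)\times a$ matrix $H$ of linear relations.

In the same way, the $L_{ik}'$ and $Z'$ give a left ideal $I'$, with a column $h'$ of $a+1$ generators of degree $a$ and an $a\times(a+1)$ matrix $H'$ of linear relations. Here the row map is onto directly by (P5) and Lemma~\ref{lem:rows}.

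\emph{Step 3: a form of degree $N$.} Put $D_{in}\defeq\sum_{k+k'=n}L_{ik}L'_{ik'}$. By (P4) and (P5), either $D_{in}=\Lambda$ or $D_{in}$ has order at most $N-(n+1)/\nu_i$. For $n\ge2c$ it contains $f_{in}''\Lambda$. By (B), the recursion $\beta_1\defeq1$, $\beta_{i+1}\defeq(\Phi_i\chi_i\beta_i\Psi_i)(0)$ closes up after three steps. So some form of degree $N$ has the rows $\Phi_i\chi_i\beta_i\Psi_i$ at $(i,0)$. Add to it an element of $x_1x_2x_3P_{N-3}$ given by Lemma~\ref{lem:rows}, and then an element of $x_1x_2x_3(U''\otimes S)$ given by~\eqref{eq:onto}. We obtain $Q\in P_N$ with
\begin{equation}\label{eq:Q}
Q_{i0}=\Phi_i\chi_i\beta_i\Psi_i,\qquad Q_{i,n+1}\in D_{in}\quad(n\geq0),\qquad Q|_{Z\cup Z'}=0,\qquad Q(p)=1 .
\end{equation}
In particular $Q\in I'$.

\emph{Step 4: lifting $Q$ to $I\otimes_PI'$.} For a graded $K[x]$-module $E$, define $E_{(i)}$ as follows. Invert $x_{i+1}$ and $x_{i+2}$ and take the part of degree zero. This is a module over $K[t^{\pm1},y]$, where $t=x_{i+1}/x_{i+2}$ and $y=x_i/x_{i+2}$. Then invert all elements of $1+yK[t^{\pm1},y]$. An element of degree $n$ is mapped to $E_{(i)}$ by dividing by $x_{i+2}^n$. This functor is exact and kills $M^j$ for $j\ne i$. Hence $I_{(i)}$ and $I'_{(i)}$ are the localizations of $\bigoplus_ky^kL_{ik}$ and $\bigoplus_ky^kL'_{ik}$.

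Tensor $0\to I\to P\to M$ with the resolution of $I'$. In degree $N$, only the components of degrees $a$ and $a+1$ occur, and there $P\to M$ is onto. So we have an exact sequence
\[
0\to\Tor_1^P(M,I')_N\to(I\otimes_PI')_N\to I'_N\to(M\otimes_PI')_N .
\]
Some form in $K[x]\cap I'$ has no zero in $Z$, and so acts bijectively on $M^0$. Thus $M^0\otimes_PI'=M^0$ and $\Tor_1^P(M^0,I')=0$. For $i\geq1$, the variable $x_i$ acts nilpotently on $\Tor_*^P(M^i,I')$ and the other two act bijectively. Hence its component of degree $N$ is its localization at $(i)$, and its other two localizations vanish. In particular $(M^i\otimes_PI')_N=I'_{(i)}/I_{(i)}I'_{(i)}$.

By~\eqref{eq:Q}, the form $Q$ maps to zero in $M^0$, and $Q\in\Phi_i\chi_i\beta_i\Psi_i+yI_{(i)}I'_{(i)}$. So $Q$ lifts to some $\xi\in(I\otimes_PI')_N$. Modulo $y$, its localization at $(i)$ differs from $\Phi_i\chi_i\beta_i\otimes\Psi_i$ by an element coming from $\Tor_1^P(M^i,I')_N$. Subtracting these three elements, we arrange that
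\begin{equation}\label{eq:xi}
\xi\equiv\Phi_i\chi_i\beta_i\otimes\Psi_i\pmod{y\,(I\otimes_PI')_{(i)}}\qquad(i=1,2,3).
\end{equation}

\emph{Step 5: the linear matrix.} Write $\xi=h\Xi\otimes h'$, where $\Xi$ is a square matrix of linear forms of size $a+1$. Define $A_1,A_2,A_3\in\Mat_N(S)$ by
\[
A\defeq x_1A_1+x_2A_2+x_3A_3\defeq\begin{pmatrix}H&\Xi\\0&H'\end{pmatrix}.
\]
Let $\Omega$ be a commutative $K[x]$-algebra with $\Tor_1^{K[x]}(I',\Omega)=0$. Put $\bar S\defeq S\otimes_K\Omega$, $E\defeq I\otimes_{K[x]}\Omega$ and $E'\defeq I'\otimes_{K[x]}\Omega$. Take any free resolution of $E'$ of length at most one, with $r\times s$ relation matrix $G$, and a row $\eta\in E^s$ representing the image of $\xi$ in $E\otimes_{\bar S}E'$. The cokernel of
\begin{equation}\label{eq:cone}
\tbinom{\eta}{G}\colon\ \bar S^s\longrightarrow E\oplus\bar S^r
\end{equation}
does not depend on these choices. Indeed, it is a homology group of the mapping cone of a chain map from the dual of the resolution to $E$. The homotopy class of that map is the image of $\xi$, and any two free resolutions are homotopy equivalent. For $G=H'$ and $\eta=h\Xi$, we get the cokernel of $A$ over $\bar S$. We now compute it in other ways.

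First let $\Omega=K$, with $x$ mapped to a standard basis vector, or let $\Omega=B$, with $x$ mapped to $p$. For each summand $M^j$, some element of $K[x]$ acts bijectively on one of $M^j$ and $\Omega$ and nilpotently on the other. So $\Tor^{K[x]}_*(M,\Omega)=0$. The cokernel of $P\to M$ is bounded above in degree, so its $\Tor$ groups with $\Omega$ vanish as well. The same holds on the left side. Thus $E=E'=\bar S$ and $\Tor_1^{K[x]}(I',\Omega)=0$, and~\eqref{eq:cone} is multiplication by the value of $Q$. This value is some $\beta_i$ or $1$, hence a unit. Therefore $A_1,A_2,A_3$ and $A(p)$ are surjective, and by dimension they are bijective.

Next let $\Omega=K[t^{\pm1}]$, with $(x_i,x_{i+1},x_{i+2})$ mapped to $(0,t,1)$. The $\Tor$ condition holds because $x_i$ acts injectively on $I'$. We have
\[
E=L_{i0}\oplus\bigoplus\nolimits_{k\geq1}L_{ik}/L_{i,k-1}\cong\Phi_i\Lambda\oplus\bigoplus\nolimits_k\Lambda/\phi_{ik}\Lambda,\qquad E'\cong\Lambda\Psi_i\oplus\bigoplus\nolimits_k\Lambda/\Lambda\psi_{ik}.
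\]
Use the diagonal resolution of $E'$ and~\eqref{eq:xi}. The cokernel of~\eqref{eq:cone} is then the module in (P1), which is $(S^N,-g_i)$. But the cokernel of $tA_{i+1}+A_{i+2}$ is also $(S^N,-A_{i+2}A_{i+1}^{-1})$. Hence $g_i'\defeq A_{i+2}A_{i+1}^{-1}$ is conjugate to $g_i$, and $g_3'g_2'g_1'=1$.

Finally, if all $g_i'$ fix $A_2v$, then $A_1v=A_2v=A_3v$. So $A(p)v=(1+\omega+\omega^2)A_2v=0$, and $v=0$.
\end{proof}

\section{Products of conjugacy classes}\label{sec:product}

To prove Theorem~\ref{thm:product}, we first produce presentations, with enough freedom to meet conditions (A) and (B) of Proposition~\ref{prop:criterion}.

\begin{lem}\label{lem:presentation}
Let $T$ be a module of dimension $1$ over $R$. Let $\mu(T)<\nu<1$ and $0<\epsilon<\nu/2$. For all large $a$, with $c=\lfloor\epsilon a\rfloor$, $\dim X=1/N$ and $S=\End(X)$, the module $T$ has a $\nu$-presentation over $S$ with the following property.
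\begin{enumerate}
\item If $T$ is transcendental, then $\Phi=\Psi=1$, and $\chi(0)$ is a non-transcendental element of $\GL(S)$ with $\mu(\chi(0))\le\frac27$.
\item If $T$ is not transcendental, then $\Phi(0)$ and $\Psi(0)$ can be prescribed arbitrarily in $\GL(S)$, while $\chi$ stays fixed.
\end{enumerate}
\end{lem}

\begin{proof}
Observe first that a map $v\colon X\to T$ with $(v,tv,\dots,t^{d-1}v)$ bijective yields $T\cong\Lambda/\chi\Lambda$. Here $\chi=t^d-\sum_{j<d}t^jC_j$ is the proper polynomial determined by $t^dv=\sum_{j<d} t^jvC_j$.

(A) Take $c$ factors $1$ on each side. Write $X=Y^7$. Lemma~\ref{lem:krylov} gives $u\colon Y\to T$ inducing a bijection $K[t]_{<7N}\otimes Y\to T$. Put
\[
v_1\defeq tu,\qquad v_l\defeq t^{(l-2)N}(t^N-1)u\quad(2\le l\le7).
\]
Then $v=(v_1,\dots,v_7)$ is as in the observation, with $d=N$. We have $t^Nv_1=v_1+tv_2$ and $t^Nv_l=v_{l+1}$ for $2\le l\le6$. So $C_0=-\chi(0)$ fixes the first copy of $Y$ pointwise, and the first two copies generate $X$ under $C_0$. Now apply Remark~\ref{rem:mu}(C).

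(B) Put $\mu\defeq\mu(T)$ and $\kappa\defeq\frac12(1-\mu/\nu)$. By Lemma~\ref{lem:structure}, $T$ is the direct sum of a transcendental module $T^{\mathrm{tr}}$ of dimension $\tau<1$, a non-zero module in normal form~\eqref{eq:normal}, and an atomic module of dimension less than $\eta\defeq\kappa\epsilon\nu/7$. Let $\alpha_j\defeq\dim X_j$, so that $\sum_j\alpha_j\le\mu$, and write $f\defeq f_1$ and $\delta\defeq\deg f$. If $\tau=0$, then $\delta\ge(1-\eta)/\mu\ge1/\nu$. These data are fixed before $a$. From now on, dimensions are taken over $S$.

\emph{The polynomial $\chi$.} Put $d\defeq\lfloor\tau N\rfloor+\delta$. Split off $T_0\defeq T^{\mathrm{tr}}\oplus([f]\otimes Y)$, where $\dim Y=(d-\tau N)/\delta\le1$, so that $\dim T_0=d$. Since $(d-\delta)\dim Y\le\tau N$, Lemma~\ref{lem:krylov} gives $u\colon Y\to T^{\mathrm{tr}}$ such that $K[t]_{<d-\delta}\otimes Y\to T^{\mathrm{tr}}$ is injective. As $f$ acts invertibly on $T^{\mathrm{tr}}$, the map $(u,1\otimes\mathrm{id})\colon Y\to T_0$ induces an injection $K[t]_{<d}\otimes Y\to T_0$. Its image $W$ satisfies $W+T^{\mathrm{tr}}=T_0$, so Lemma~\ref{lem:krylov} applies to $W$. Together with the observation, this gives $T_0\cong\Lambda/\chi\Lambda$ with $\chi$ proper of degree $d$.

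\emph{The factors.} We shall arrange that $\Phi$ has degree $b\defeq\lfloor(1-\tau)(a-1)\rfloor$ and $\Psi$ has degree $b'\defeq N-d-b$. Both numbers are $(1-\tau)a+O(1)$. Each of $\Phi$ and $\Psi$ receives three kinds of factors.

First, it receives $\lfloor a\alpha_j\rfloor-c_0$ \emph{central} factors $f_j$ for each $j$, where $c_0$ is a large constant.

Second, it receives $64$ adjacent pairs of the following kind. For $n\in S$ with $n^2=0$, choose an idempotent $e$ with $eS=nS$. Then $en=n$ and $ne=0$, so
\[
f+n=\bigl(e+f(1-e)\bigr)\cdot\bigl((1+n)(fe+1-e)\bigr).
\]
The two factors are non-zero-divisors. Their cokernels are $[f]\otimes(1-e)S$ and $[f]\otimes eS$, with direct sum $[f]\otimes S$ for every $n$. By Lemma~\ref{lem:64}, the constant term of a product of $64$ polynomials $f+n$ can be any unit. This lets us prescribe $\Phi(0)$ and $\Psi(0)$.

Third, what is left of $T$ is atomic and of integer dimension. Cut it into summands of dimension $1$. Each has the form $\Lambda/(t-w)\Lambda$ with $w\in\GL(S)$. Distribute the factors $t-w$ so that the total degrees become $b$ and $b'$.

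For $c_0$ large, the required summands of $T$ exist and the first two kinds have total degree at most $\min\{b,b'\}$. On each side there are $m_0\le\mu a$ central factors. For large $a$, both the number and the total degree of the other factors are at most $3\eta a\leq c/2$.

\emph{The order of the factors.} List the central factors by decreasing degree, and let $\sigma(k)$ be the total degree of the first $k$. On $\{0,\dots,m_0\}$, consider the concave functions
\[
s(k)\defeq a-1-b+\sigma(k)-k/\nu,\qquad s'(k)\defeq a+2-b'+\sigma(k)-(k+1)/\nu .
\]
We have $s(0)\ge0$ and $s'(0)=d-(a-1-b)-1/\nu$. The latter equals $\delta-1/\nu$ if $\tau=0$, and $\tau a+O(1)$ otherwise, so it is non-negative too. At $m_0$, both functions are at least $(2\kappa-3\eta)a-O(1)\ge\kappa a$. By concavity they are non-negative everywhere, and for $k\ge k_1\defeq\min\{\lfloor c/2\rfloor,m_0\}$ they are at least $\kappa\lfloor c/2\rfloor\ge3\eta a/\nu$.

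Insert all other factors after the first $k_1$ central ones. If the list has fewer than $c$ terms, pad it with factors $1$, which is harmless as $\epsilon<\nu/2$. Then (P1)--(P3) hold. If the first $k$ terms include exactly $k_0$ central factors, then $L_k$ contains a proper polynomial of degree at most $b-\sigma(k_0)$. The bounds on $s$ now give (P4), and those on $s'$ give (P5).
\end{proof}

\begin{prop}\label{prop:three}
Theorem~\ref{thm:product} holds for $n=3$.
\end{prop}

\begin{proof}
Choose $\nu_i>\mu(g_i)$ with $\nu_1+\nu_2+\nu_3<1$. Apply Lemma~\ref{lem:presentation} to the modules $(R,-g_i)$, with a common large $a$ and with $\epsilon$ as in Proposition~\ref{prop:criterion}.

Suppose some $g_i$ is not transcendental. Choose $\Phi_i(0)$ so that $(\Phi_3\Phi_2\Phi_1)(0)$ is a root of $t^2-t+1$, which gives condition (A) of that proposition. Then choose $\Psi_i(0)$ so that (B) holds. Up to relabelling, the proposition gives the claim. This case is now proved for all rings.

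If all $g_i$ are transcendental, then (A) holds since $\Phi_i=1$. The case just proved applies to the elements $\chi_i(0)\in\GL(S)$, because $3\cdot\frac27<1$. So (B) holds after conjugating the $\chi_i$ by suitable units of $S$.
\end{proof}

The passage to more classes rests on the following lemma.

\begin{lem}\label{lem:merge}
Let $g,h\in\GL(V)$ and $\epsilon>0$. Then $h$ has a conjugate $h'$ with
\[
\mu(gh')\le\max\{0,\ \mu(g)+\mu(h)-\dim V\}+\epsilon .
\]
\end{lem}

\begin{proof}
Rescale so that $\dim V=1$. By Remark~\ref{rem:mu}(B) and Lemma~\ref{lem:structure}, we may assume that $g$ and $h$ are in normal form. If $\mu(g)+\mu(h)<1$, apply Proposition~\ref{prop:three} with a transcendental third element. If $\mu(g)+\mu(h)=1$, first replace a small proportional summand of $h$ by a transcendental one.

Now let $\mu(g)+\mu(h)>1$. By symmetry, assume $\gamma\defeq\ell(g)\le\ell(h)$, and discard the trivial case $\gamma=0$. Note that $\gamma<\mu(h)$. Write $h=h_1\oplus h_2$, where $h_1$ consists of the blocks of largest degree up to total multiplicity $\gamma$. Thus $\mu(h_1)=\gamma$ and $\mu(h_2)=\mu(h)-\gamma$. In a normal form, $\ell=\sum_j(\deg f_j-1)\dim X_j$. Hence $h_1$ acts on a space of dimension $s\ge2\gamma$, while the blocks of $g$ of degree at least $2$ occupy dimension at most $2\gamma$. The remaining blocks of $g$ form a single scalar $\lambda$. After conjugation, therefore, $g=g_1\oplus\lambda$ with respect to the same decomposition, and $\mu(g_1)=s-\gamma$. By the previous case, a conjugate $h_1'$ of $h_1$ has $\mu(g_1h_1')\le\epsilon$. Then $\mu(g_1h_1'\oplus\lambda h_2)\le\epsilon+\mu(h)-\gamma$.
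\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
The hypothesis forces $n\ge3$, and we use induction starting from Proposition~\ref{prop:three}. The move $(u,v)\mapsto(uvu^{-1},u)$ preserves the product and the generated group, so we may assume $\ell(g_1)\le\dots\le\ell(g_n)$. Let $n\geq4$. By Lemma~\ref{lem:merge}, $\Cl(g_1)\Cl(g_2)$ contains elements $g$ with $\ell(g)\geq\min\{1,\ell(g_1)+\ell(g_2)\}-\epsilon$. For small $\epsilon$, the tuple $(g,g_3,\dots,g_n)$ still has total length greater than $2$. This is clear if $\ell(g_1)+\ell(g_2)\le1$, and otherwise $\ell(g_3)+\ell(g_4)>1$. A solution for the shorter tuple yields one for the original tuple, still without common fixed vectors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Apply Theorem~\ref{thm:product} to $g_1,\dots,g_n,h^{-1}$.
\end{proof}

\section{Covering numbers}\label{sec:covering}

We now prove Theorem~\ref{thm:covering}. All but three of the conjugates serve to enlarge the fixed space of a given element, in the spirit of Sourour's factorization theorem~\cite{Sourour}. The last three come from Theorem~\ref{thm:product}.

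Let $X$ be a space and $d\in\GL(X)$. An automorphism of $V$ has \emph{type $d$} if it equals $1+\alpha\beta$, where $\alpha\colon X\to V$ is injective, $\beta\colon V\to X$ is surjective, and $1+\beta\alpha=d$.

\begin{remark}\label{rem:type}
\begin{enumerate}
\item Any two automorphisms of $V$ of type $d$ are conjugate. Indeed, write $V=X\oplus V'$ with $\beta$ the projection, so that $\alpha=(d-1,\alpha')$. By changing the splitting, we can make $\alpha'$ vanish on a fixed complement of $\ker(d-1)$. What remains is an injection $\ker(d-1)\to V'$, which is unique up to $\GL(V')$.
\item If $\dim V\ge2\dim X$, then $\left(\begin{smallmatrix}d&1\\0&1\end{smallmatrix}\right)\oplus1$ has type $d$, and its $\mu$ is $\dim V-\dim X$. In particular, every automorphism of type $d'$ is within $\rk(d-d')$ of one of type $d$.
\item Let $1+\alpha\beta$ have type $d$ on a quotient $V/F$. Any lift of $\alpha$ defines an automorphism of $V$ of type $d$ that fixes $F$ pointwise.
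\end{enumerate}
\end{remark}

\begin{lem}\label{lem:reduction}
Let $j\ge2$, and let $h=\diag(h_1,\dots,h_j)$ be an automorphism of $X^j$. There are $r_1,\dots,r_{j-1}$ of type $d$ such that $k\defeq r_{j-1}\cdots r_1h$ fixes pointwise a subspace $F$ of codimension $2\dim X$, and the induced automorphism of $X^j/F$ has $\mu\le\dim X$.
\end{lem}

\begin{proof}
Let $e_l\colon X\to X^j$ be the inclusions. For $i=2,\dots,j$, we show that $i-1$ factors suffice to reach the following state. The product $k$ fixes a subspace $F$ pointwise. The quotient is $Y\oplus e_{i+1}X\oplus\dots\oplus e_jX$, where $Y$ is invariant and $ke_l=e_lh_l$ for $l>i$. Finally, $(u,ku)\colon X^2\to Y$ is bijective for some $u$. For $i=j$, this gives the claim by Remark~\ref{rem:mu}(C).

For $i=2$, take $r_1=\left(\begin{smallmatrix}d&1\\0&1\end{smallmatrix}\right)\oplus1$, $F=0$ and $u=e_2$. For the inductive step, lift $u$ to $X^j$. Put $\alpha\defeq u-ku$, and define $\beta$ on $X^j/F$ by
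\[
\beta u=d,\qquad\beta ku=1,\qquad\beta e_{i+1}=1,\qquad\beta e_l=0\quad(l>i+1).
\]
Then $r\defeq1+\alpha\beta$ has type $d$, and $rk$ fixes $F+uX$ pointwise. Modulo this subspace, $kuX$ is invariant under $rk$, and $rke_{i+1}=(e_{i+1}-ku)h_{i+1}$. So the next state holds with $kuX\oplus e_{i+1}X$ in place of $Y$ and $e_{i+1}$ in place of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covering}]
Put $\gamma\defeq\ell(g)>0$. We begin with the lower bound. If $\gamma\ge\frac12$, it holds because $n\ge2$. If $\gamma<\frac12$, then a product of $n$ conjugates of $g^{\pm1}$ is within $n\gamma$ of $K$, whereas a transcendental element has distance $1$ from $K$.

For the upper bound, the case $\gamma\ge\frac12$ follows from Corollary~\ref{cor:product}, since then $n>2/\gamma$. So let $\gamma<\frac12$. After scaling, $\rk(g-1)=\gamma$, and $g$ has some type $d\in\GL(X)$ with $\dim X=\gamma$. Put $m\defeq\lfloor1/\gamma\rfloor\ge2$. It suffices to show that $1\in\Cl(g)^{m+3}h$ for every $h\in\GL(R)$.

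Put $\gamma_1\defeq1-m\gamma\ge0$ and $\gamma_2\defeq(m+1)\gamma-1>0$. Then $\gamma_1+\gamma_2=\gamma$ and $(m+1)\gamma_1+m\gamma_2=1$. Let $\epsilon<\gamma_2/6$, and choose $d'$ and $h'$ of finite type within $\epsilon/(m+1)$ of $d$ and $h$. We can write $X=X_1\oplus X_2$ with $\dim X_i=\gamma_i$ and $d'=d_1\oplus d_2$. We can also write $R=X_1^{m+1}\oplus X_2^m$ in such a way that $h'$ is block diagonal.

Apply Lemma~\ref{lem:reduction} to both summands. This uses $m$ factors of type $d_1$, but only $m-1$ of type $d_2$. By Lemma~\ref{lem:merge} and Remark~\ref{rem:type}, one more factor of type $d_2$ lowers $\mu$ on the second quotient to at most $\gamma_2/2$. Taking direct sums, we get a product $k'$ of $m$ elements of type $d'$ with $h'$. It fixes pointwise a subspace $F'$ of codimension $2\gamma$, and it has $\mu\le\gamma-\gamma_2/2$ on $R/F'$.

By Remark~\ref{rem:type}, some $k\in\Cl(g)^mh$ has $\rk(k-k')\le\epsilon$. It fixes $F\defeq F'\cap\ker(k-k')$ pointwise. The space $R/F$ has dimension $s\in[2\gamma,2\gamma+\epsilon]$, and the induced automorphism $\bar k$ satisfies
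\[
\mu(\bar k)\le\gamma-\gamma_2/2+2\epsilon<3\gamma-s .
\]
In $\End(R/F)$, elements of type $d$ have length $\gamma/s$, and $3\gamma/s+\ell(\bar k)>2$. So Theorem~\ref{thm:product} gives $\bar r_i=1+\alpha_i\beta_i$ of type $d$ with $\bar r_3\bar r_2\bar r_1\bar k=1$. The $\bar r_i$ have no common non-zero fixed vector, since such a vector would be fixed by $\bar k$ as well.

Lift them to $r_i\in\Cl(g)$ by Remark~\ref{rem:type}(C). Then $r_3r_2r_1k=1+y$ for some $y\colon R/F\to F$. Changing the lift of $\alpha_i$ by $y_i\colon X\to F$ changes $y$ by
\[
(y_1\beta_1+y_2\beta_2\bar r_1+y_3\beta_3\bar r_2\bar r_1)\,\bar k .
\]
The kernel of $(\beta_1,\beta_2\bar r_1,\beta_3\bar r_2\bar r_1)\colon R/F\to X^3$ is the common fixed space of the $\bar r_i$. So this map has a left inverse, and we can achieve $y=0$.
\end{proof}

\begin{remark}\label{rem:sharp}
By swapping two summands of dimension $\gamma<\frac12$, we obtain involutions of every such length $\gamma$.
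\begin{enumerate}
\item Let $g_1$ be transcendental, and let $\ell(g_i)<\frac12$ for $i\ge2$. If $1\in\Cl(g_1)\cdots\Cl(g_n)$, then $1=d(g_1,K)\le\sum_{i\geq2}\ell(g_i)$. So the threshold $2$ in Theorem~\ref{thm:product} and Corollary~\ref{cor:product} is optimal for every $R$.
\item Let $\lambda\in K^\times$ have infinite order, and let $g$ be an involution with $\rk(g-1)<\frac12$. Then $\lambda\notin\Cl(g)^4$. Otherwise $u=\lambda v$ with $u,v\in\Cl(g)^2$. Both $u$ and $v$ are conjugate to their inverses, so $u$ is conjugate to $\lambda^2u$. As $\ker(u-1)\ne0$, this gives infinitely many independent eigenspaces of the same positive dimension, which is impossible. Letting $\ell(g)$ tend to $\frac12$ shows that the additive constant in Theorem~\ref{thm:covering} cannot be lowered.
\end{enumerate}
\end{remark}

\section{Commutators, involutions and words}\label{sec:words}

Corollary~\ref{cor:product} will settle Theorem~\ref{thm:width} for non-central elements. For scalars we use a F{\o}lner approximation, of the kind familiar from embeddings of amenable group algebras into continuous rings~\cite{Elek,CT}. It relies on the following form of a tiling theorem of Weiss, obtained from~\cite[Lemma~5]{CP} by taking inverses. Every countable, residually finite, amenable group has non-empty finite subsets $F_n$ such that $|sF_n\setminus F_n|/|F_n|\to0$ for each group element $s$, and each $F_{n+1}$ is a disjoint union of right translates of $F_n$.

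\begin{lem}\label{lem:scalar}
Let $w$ be a non-trivial element of a free group. Then $K^\times\subseteq w(\GL(R))$.
\end{lem}

\begin{proof}
Let $\lambda\in K^\times$. We may assume that the free group has finite rank. By Magnus' theorem, it has a nilpotent quotient $\Gamma$ in which the image $z$ of $w$ is central and of infinite order. The group $\Gamma/\langle z\rangle$ is residually finite and amenable, so it has sets $F_n$ as above. The algebra $K[\Gamma]/(z-\lambda)$ is graded by $\Gamma/\langle z\rangle$, with one-dimensional components. Let $E_n$ be the sum of the components indexed by $F_n$. Then $E_{n+1}$ is a direct sum of right translates of $E_n$, which gives a unital embedding $\End_K(E_n)\to\End_K(E_{n+1})$. Embed this tower in $R$.

For $s\in\Gamma$, let $s_n$ be the compression to $E_n$ of left multiplication by $s$. For $m>n$ and $s'\in\Gamma$, both $s_m-s_n$ and $(s's)_n-s_n's_n$ have rank at most $|sF_n\setminus F_n|/|F_n|$. So $s\mapsto\lim_ns_n$ is a homomorphism $\Gamma\to\GL(R)$, and it maps $z$ to $\lambda$.
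\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Write $R=X^2$ as a space, and let $h\in\GL(R)$ be non-central, so that $\ell(h)>0$.

(A) Let $g_0\in\GL(X)$ be transcendental. Then $g\defeq g_0\oplus g_0^{-1}$ has length $1$ and is conjugate to its inverse. So $\Cl(g)^2$ contains $1$, and it contains $h$ by Corollary~\ref{cor:product}.

(B) Likewise $h\in\Cl(g^{-1})\Cl(g)$, and this set consists of commutators. Scalars are commutators by Lemma~\ref{lem:scalar}.

(C) The swap of the two copies of $X$ has length $\frac12$, so $h$ is a product of four of its conjugates. Now let $\lambda\in K^\times$. As $\lambda$ is a commutator in $\GL(X)$, some $u\in\GL(X)$ is conjugate to $\lambda u$. Both factors in
\[
\lambda=\diag(\lambda u,\lambda u^{-1})\cdot\diag(u^{-1},u)
\]
are then conjugate to $\diag(u,u^{-1})=\left(\begin{smallmatrix}0&u\\u^{-1}&0\end{smallmatrix}\right)\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, a product of two involutions. If $\lambda=v_1v_2v_3$ with involutions $v_i$, then $v_1v_2=\lambda v_3$ is conjugate to its inverse. Squaring gives $\lambda^2=\lambda^{-2}$.

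(D) Scalars lie in $w(\GL(R))$ by Lemma~\ref{lem:scalar}, and so does $1$. Choose $n$ with $2/n<\ell(h)$. Since free groups are residually finite, $w$ has order at least $n$ in some finite quotient. The regular representation of that quotient yields $g\in w(\GL(R))$ with $\mu(g)\le1/n$. By Corollary~\ref{cor:product}, $h\in\Cl(g)^2\subseteq w(\GL(R))^2$.
\end{proof}

\end{document}
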